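\documentclass[aps,pra,12pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}

\begin{document}

\title{Heralded nonadiabatic holonomic quantum computation with quadratically suppressed Rydberg decay error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct heralded nonadiabatic holonomic gates for two unencoded atoms and one auxiliary atom, coupled by resonant dipole exchange of strength $V$. The pulses are explicit, their Rabi frequency never exceeds $\sqrt3V$, and no level is adiabatically eliminated. For Rydberg decay rate $\gamma$, a controlled-$Z$ gate of duration $T\ge12\pi/V$ succeeds with probability close to $e^{-2\gamma T}$ and has conditional infidelity at most $16.2\gamma/(V^2T)$. This holds even if every decay of a computational atom ends in a qubit state. At fixed success probability the error is thus of order $(\gamma/V)^2$, whereas optimal unheralded two-atom gates have error of order $\gamma/V$. We also prove a matching lower bound. If an atom has an undriven qubit state that is fed by decay at rate $\gamma_-$, the conditional infidelity is at least $(2+\int|\Omega|^2dt/\gamma_-)^{-1}$, for any Rydberg interaction, auxiliary system and herald. A composite version of the gate suppresses systematic errors to sixth order.
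\end{abstract}

\maketitle

\section{Introduction}

Neutral atoms interact strongly when they are excited to Rydberg states, and these states decay. For interaction strength $V$ and decay rate $\gamma$, entangling two atoms therefore costs a decay probability of order $\gamma/V$ \cite{Wesenberg}. The constants have recently been determined. Preparing a maximally entangled pair costs at least $(1+\pi/2)\gamma/V$ with one Rydberg level per atom \cite{Doultsinos}. It costs at least $\pi\gamma/(2V)$ with a fully addressed F\"orster resonance, and this value is reached by a gate with infinitely strong lasers \cite{Norrell}. At bounded Rabi frequency, the least Rydberg exposure of a globally driven blockade gate is known to better than one percent \cite{Jandura,Zhao}. Pulse shaping alone cannot change the linear scaling.

One can instead detect the decay. Erasure conversion \cite{Wu,Ma} detects decays that leave the qubit subspace. Decays into that subspace remain, so the error is reduced by a constant factor, which is about fifty in Ref.~\cite{Wu}. Heralded gates use an auxiliary atom to report the decay, as proposed for optical cavities by Borregaard \emph{et al.} \cite{Borregaard}. Kang, Shi, Song and Xia \cite{Kang} combined this idea with Rydberg blockade and nonadiabatic holonomic quantum computation (NHQC) \cite{Sjoqvist}. Their herald is perfect for a second-order effective Hamiltonian, but some decays escape it under the full Hamiltonian. At $\gamma/V\approx3\times10^{-6}$, their two-qubit gate succeeds with probability $0.913$ and has conditional error $1.3\times10^{-3}$, of which $5\times10^{-4}$ is due to decay. Postselection on a Rydberg mediator has also been studied for molecules \cite{Gerritsen}, where the qubits themselves need no Rydberg excitation.

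Here we show that a single auxiliary atom can change the scaling. For equal Rydberg lifetimes and any $p\ge24\pi\gamma/V$, we give a controlled-$Z$ (CZ) gate whose conditional error $\varepsilon$ and success probability $P_s$ obey
\begin{equation}\label{main}
\varepsilon\le\frac{32.4}{p}\Big(\frac{\gamma}{V}\Big)^2,\qquad
P_s\ge e^{-p}\Big[1-\frac{64.8}{p}\Big(\frac{\gamma}{V}\Big)^2\Big].
\end{equation}
These inequalities follow from the full master equation and hold for all branching ratios. To our knowledge, no earlier Rydberg gate on unencoded atoms reaches $\varepsilon=o(\gamma/V)$ with Rabi frequencies of order $V$ when decay feeds both qubit states. We prove that gates of bounded pulse area with an undriven qubit state cannot do so, whatever herald is added. The same lower bound shows that our dependence on the laser strength and gate time is optimal.

Several ingredients are known. Dark states protect against a lossy intermediate level \cite{Pellizzari}, with a loss that falls as the inverse duration \cite{Yuan}, and they can carry holonomies \cite{Duan}. The dark state of the dipole exchange was used for gates by Petrosyan \emph{et al.} \cite{Petrosyan}, and nonadiabatically by Mostaan \emph{et al.} \cite{Mostaan}. In those gates a computational atom is also excited on its own, and its decay then leaves no record. In our protocol every excitation of a computational atom passes through a nearly dark state shared with the auxiliary atom, and a conservation law keeps the record. The idea of making all detectable loss rates equal comes from Refs.~\cite{Borregaard,Kang}.

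Section II fixes the definitions. Section III introduces the system and reduces its master equation. Sections IV and V construct single- and two-qubit gates. Section VI gives the lower bounds and the comparison with earlier work, and Sec.~VII concludes. Longer derivations are in the appendices.

\section{Theoretical preparation}

\subsection{Conditions for nonadiabatic holonomic quantum computation}

We set $\hbar=1$. Let $\ket{\psi_l(t)}$ be solutions of the Schr\"odinger equation that initially form an orthonormal basis of a subspace $\mathcal S$. The evolution is a nonadiabatic holonomy on $\mathcal S$ if these vectors span $\mathcal S$ again at the final time and
\begin{equation}\label{parallel}
\bra{\psi_l(t)}H(t)\ket{\psi_{l'}(t)}=0
\end{equation}
for all $l$, $l'$ and $t$ \cite{Sjoqvist}.

\subsection{Error of a heralded gate}

For a pure input, possibly entangled with a reference, the conditional fidelity $F$ is the overlap of the normalized accepted state with the ideal output. We write $\varepsilon$ for $1-F$ when each computational qubit starts maximally entangled with its own reference qubit.

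We need one general estimate. Let $\tilde\rho(t)$ obey a master equation with Hamiltonian $H(t)$ and Lindblad operators satisfying $\sum_\nu L_\nu^\dagger L_\nu=\gamma N$. Let $\ket{\psi(t)}$ be the evolution of the same pure initial state under $H(t)$ alone. Then, to all orders in $\gamma$ (see Appendix A),
\begin{equation}\label{lemma}
\bra{\psi(T)}\tilde\rho(T)\ket{\psi(T)}\ge1-q,\qquad
q=\gamma\int_0^T\bra{\psi}N\ket{\psi}\,dt .
\end{equation}

\section{Dynamics of the atomic system with resonant dipole exchange}

\subsection{Physical model and Hamiltonian}

The auxiliary atom 0 lies between the computational atoms 1 and 2. Each atom has a Rydberg level $\ket r$ and, above it, a Rydberg doublet $\ket{p_\sigma}$ of opposite parity, with $\sigma=\pm1$. An example is a $J=0$ level and the $m_J=\pm1$ states of a $J=1$ level, with all atoms on the quantization axis. Exchange between identical atoms is then resonant and independent of $\sigma$.

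Atom $k=1,2$ stores a qubit in two stable states. Lasers couple a chosen superposition $\ket+_k$ of these states to $\ket r_k$ and leave the orthogonal state $\ket-_k$ undriven. Let $X_0,Y_0,Z_0$ be the Pauli operators of the doublet of atom 0, with $Z_0\ket{p_\sigma}_0=\sigma\ket{p_\sigma}_0$. In the rotating-wave approximation,
\begin{eqnarray}\label{H}
H(t)&=&\sum_{k=1,2}\Omega_k(t)\big(\ket r_k\bra++\mathrm{H.c.}\big)+\delta(t)Z_0\nonumber\\
&&+\sum_{j<k}\sum_\sigma V_{jk}\big(\ket{r\,p_\sigma}_{jk}\bra{p_\sigma r}+\mathrm{H.c.}\big).
\end{eqnarray}
Here $\Omega_k$ is real, $V_{01}=V_{02}=V>0$, and $V_{12}$ is arbitrary. The splitting $\delta(t)$ is a local Zeeman or vector light shift.

Atom 0 is prepared in its doublet before the gate and is not excited again. Between laser pulses we allow exact rotations of this doublet. The herald is the projector $\Pi=\sum_\sigma\ket{p_\sigma}_0\bra{p_\sigma}$, so a run is accepted if atom 0 ends in its doublet.

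\subsection{Evolution of the system with dissipation}

The level $\ket r$ decays to low-lying states at total rate $\gamma$. Each $\ket{p_\sigma}$ decays to low-lying states or to $\ket r$ at total rate $\gamma_p$. The branching ratios are arbitrary. We also add a weak quench, which makes the doublet of atom 0 decay to low-lying states at the extra rate $\gamma$.

Let $\mathcal K$ be the subspace in which atom 0 is in a Rydberg level and exactly one of the three atoms is in a $p$ state. It contains the initial state and is invariant under $H(t)$. Decay of a computational atom from $\ket r$ keeps the system in $\mathcal K$. Every other decay removes the $p$ excitation or de-excites atom 0. Neither change can be undone, and after either one the herald rejects the run.

The rate of leaving $\mathcal K$ is the same for all its states. If atom 0 holds the $p$ excitation, natural decay and the quench give $\gamma_p+\gamma$. Otherwise atom 0 is in $\ket r$ and another atom holds the excitation, which again gives $\gamma+\gamma_p$. The block of the density operator on $\mathcal K$ is therefore exactly
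\begin{equation}\label{block}
\rho_{\mathcal K}(t)=e^{-\Gamma t}\tilde\rho(t),\qquad\Gamma=\gamma+\gamma_p .
\end{equation}
Here $\tilde\rho$ obeys a trace-preserving master equation with the full Hamiltonian (\ref H) and only the decays from $\ket r_1$ and $\ket r_2$.

We can now apply Eq.~(\ref{lemma}) with $N=\ket r_1\bra r+\ket r_2\bra r$. If the ideal output is accepted by $\Pi$, then $1-q\le\mathrm{Tr}[\Pi\tilde\rho(T)]\le1$, and so
\begin{equation}\label{herald}
F\ge1-q,\qquad e^{-\Gamma T}(1-q)\le P_s\le e^{-\Gamma T}.
\end{equation}
Thus the conditional error is controlled by the time that the computational atoms spend in $\ket r$. Their time in the $p$ states does not contribute.

\section{Arbitrary single-qubit gates}

\subsection{Construction of the evolution path by reverse engineering}

We drive one atom $k$ at a time and drop the index on $\Omega$. Without decay, the other computational atom stays in its qubit states and does not interact. Put $\phi(t)=\int_0^t\delta\,dt'$. The state $\ket{p_\sigma,-}_{0k}$ only acquires the phase $e^{-i\sigma\phi}$. The state $\ket{p_\sigma,+}_{0k}$ becomes
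\begin{equation}
e^{-i\sigma\phi}\big(a\ket{p_\sigma,+}+b\ket{p_\sigma,r}+c\ket{r,p_\sigma}\big),
\end{equation}
where
\begin{equation}\label{chain}
i\dot a=\Omega b,\qquad i\dot b=\Omega a+Vc,\qquad i\dot c=Vb-\sigma\delta c .
\end{equation}
The substitution
\begin{equation}\label{conj}
(a,b,c)\to(a^*,-b^*,c^*)
\end{equation}
maps solutions to solutions with the opposite sign of $\sigma\delta$. It is therefore enough to treat $\sigma=1$.

Fix an angle $|\Theta|\le\pi/2$ and a time $\tau\ge6\pi/V$. We construct a loop from $(a,b,c)=(1,0,0)$ to $(e^{i\Theta},0,0)$ in three stages, keeping $b$ small.

\emph{First stage.} For $0\le t\le\tau/3$, set $\delta=0$, $u=3t/\tau$ and $\zeta=(3u^2-2u^3)/\sqrt2$. As in single-photon pulse shaping \cite{Vasilev}, we prescribe the last amplitude and solve for the drive:
\begin{equation}\label{ramp}
c=-\zeta,\quad b=-\frac{i\dot\zeta}{V},\quad
a=\sqrt{1-\zeta^2-\dot\zeta^2/V^2},\quad
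\Omega=\frac{V\zeta+\ddot\zeta/V}{a}.
\end{equation}
Substitution verifies Eq.~(\ref{chain}). The stage ends in the dark state $(1,0,-1)/\sqrt2$.

\emph{Second stage.} We move $a$ along the straight line from $1/\sqrt2$ to $e^{i\Theta}/\sqrt2$. The independent variable is the pulse area $s$, defined by $ds=\Omega\,dt$, and primes denote $d/ds$. Let
\begin{equation}
h=\frac{\cos(\Theta/2)}{\sqrt2},\qquad y_0=\frac{\sin(\Theta/2)}{\sqrt2},\qquad\mu=\frac{6\pi}{V\tau}\le1 .
\end{equation}
For $|s|\le\pi/\mu$, define $y=y_0(\mu s+\sin\mu s)/\pi$ and $z=y+y''$. We take
\begin{equation}\label{chord}
(a,b,c)=e^{i\Theta/2}\Big(h+iy,\ -y',\ -\frac{\Omega}{V}(h+iz)\Big),
\end{equation}
with the controls
\begin{equation}\label{controls}
\Omega=V\sqrt{\frac{1-h^2-y^2-y'^2}{h^2+z^2}},\qquad
\delta=\frac{h}{h^2+z^2}\Big(\Omega z'+\frac{V^2y'}{\Omega}\Big).
\end{equation}
The first two equations in (\ref{chain}) hold identically, and the choice of $\Omega$ normalizes the state. Together these facts give $d|c|^2/dt=2V\,\mathrm{Im}(c^*b)$. This is the imaginary part of the third equation after division by $c$. Its real part reads $\delta=d(\arg c)/dt+V\,\mathrm{Re}(b/c)$, which is the expression in Eq.~(\ref{controls}). At both ends $y'=y''=0$, $\Omega=V$ and $c=-a$. The stage thus joins the first one and ends in $e^{i\Theta}(1,0,-1)/\sqrt2$.

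\emph{Third stage.} We use Eq.~(\ref{ramp}) with $u$ replaced by $1-u$ and all amplitudes multiplied by $e^{i\Theta}$. The final state is $(e^{i\Theta},0,0)$.

By Eq.~(\ref{conj}), the state with $\sigma=-1$ returns with the phase $-\Theta$. After the known rotation $e^{-i\phi Z_0}$ is undone, the loop is exactly
\begin{equation}\label{W}
W_k(\Theta)=\exp(i\Theta P_kZ_0),\qquad P_k=\ket+_k\bra+ .
\end{equation}

The loop is holonomic. In the interaction picture of $\delta Z_0$, the mean energy is
\begin{equation}
2\,\mathrm{Re}[b^*(\Omega a+Vc)]=2\,\mathrm{Re}(ib^*\dot b)=0,
\end{equation}
because $b$ has constant phase in each stage. Matrix elements between different $\sigma$, or involving $\ket-_k$, also vanish. Hence Eq.~(\ref{parallel}) holds at every instant.

\subsection{Bounds on the pulses and on the error}

Appendix B shows that the loop lasts at most $\tau$ and satisfies
\begin{equation}\label{bounds}
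|\Omega|\le\sqrt3V,\qquad|\delta|<\frac{33}{\tau},\qquad
I\equiv\int|b|^2dt\le\frac{8.1}{V^2\tau}.
\end{equation}
A loop on atom $k$ adds $\gamma I\langle P_k\rangle$ to $q$, where the expectation is taken at the start of the loop. Consequently, any sequence of $m$ loops and auxiliary rotations obeys, for every input,
\begin{equation}\label{general}
1-F\le\bar q,\qquad P_s\ge e^{-\Gamma T}(1-\bar q),\qquad
\bar q=\frac{8.1\,m\gamma}{V^2\tau}.
\end{equation}
If each $P_k$ is kept fixed throughout the sequence, it commutes with all loops. Then $\langle P_k\rangle=1/2$ for the maximally entangled input, and $\varepsilon\le\bar q/2$.

For a single-qubit gate, we prepare atom 0 with $Z_0=1$. One loop applies $\ket-_k\bra-+e^{i\Theta}\ket+_k\bra+$, a rotation through $|\Theta|\le\pi/2$ about the Bloch axis of $\ket+_k$. Since this axis is arbitrary, every single-qubit gate is obtained with $m\le2$, up to a global phase.

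\section{Two-qubit entangling gates}

\subsection{Controlled gates}

Prepare atom 0 with $X_0=1$ and apply $W_1(\pi/2)=1-P_1+iP_1Z_0$. After a Hadamard rotation of the doublet, the state satisfies $Z_0=1-2P_1$. A loop $W_2(\Theta)$ now acts as $\exp[i\Theta P_2(1-2P_1)]$. Undoing the Hadamard rotation and applying $W_1(-\pi/2)$ disentangles atom 0. Three loops thus give any controlled rotation, up to single-qubit gates.

Two loops suffice for a CZ gate. Take $\Theta=\pi/2$ and, directly after $W_2$, read out the doublet in the eigenbasis of $X_0$. The outcome $x=\pm1$ leaves the operation
\begin{equation}
x^{P_1}\,i^{P_1+P_2}\,(-1)^{P_1P_2}.
\end{equation}
For $\ket+_k=\ket1_k$ this is CZ up to known single-qubit phases. Choosing $\ket+_2=(\ket0_2-\ket1_2)/\sqrt2$ instead gives the controlled-NOT gate.

The readout and phase correction form a channel that maps the ideal state to the target, so they cannot lower the fidelity. With $m=2$ and $T=2\tau\ge12\pi/V$, we obtain
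\begin{equation}\label{CZ}
\varepsilon\le\frac{16.2\,\gamma}{V^2T},\qquad
P_s\ge e^{-\Gamma T}\Big(1-\frac{32.4\,\gamma}{V^2T}\Big).
\end{equation}
Setting $\gamma_p=\gamma$ and $p=2\gamma T$ proves Eq.~(\ref{main}). Any extra time $T_0$ spent on auxiliary rotations multiplies the bound on $P_s$ by $e^{-\Gamma T_0}$ and leaves the bound on $\varepsilon$ unchanged. The two figures of merit can improve together. For example, $p=\sqrt{\gamma/V}$ gives $P_s\to1$ and $\varepsilon=O[(\gamma/V)^{3/2}]$.

The protocol can also be combined with erasure conversion. Suppose that only a fraction $\beta$ of the decays from $\ket r$ reaches the qubit states, and that the rest end in stable undriven levels. If we also reject runs in which a computational atom ends outside its qubit subspace, then for $\bar q<1$ (see Appendix A)
\begin{equation}\label{erasure}
1-F\le\frac{\beta\bar q+\bar q^2/4}{1-\bar q}.
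\end{equation}
To leading order, our factor $1/(VT)$ multiplies the factor $\beta$ gained by erasure conversion.

\subsection{Composite loops for robust control}

Let the Rabi frequencies, the couplings $V_{0k}$, the splitting $\delta$ and the quench rate have unknown constant relative errors of size at most $\kappa\ll1$. In this subsection we assume $\gamma T\le1$. We also reject a run if Rydberg population remains on the driven atom after a loop, for example by ionizing that population and detecting the loss.

The symmetry (\ref{conj}) survives all these errors, and it survives the damping terms of the no-jump evolution. Apply a loop with angle $\pi/4$ to $\ket+_k$, and then a loop with angle $-\pi/4$ to $\ket-_k$. The two loops have equal $\Omega(t)$ and opposite $\delta(t)$. If $\alpha$ is the return amplitude of the first loop for $\sigma=1$, the accepted no-jump operation of the pair is exactly
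\begin{equation}\label{pair}
|\alpha|\exp[i(\arg\alpha)Z_kZ_0],\qquad Z_k=2P_k-1 .
\end{equation}
All the errors have thus been reduced to one angle error. Appendix C shows that $\arg\alpha=(1+\kappa')\pi/4$, with $\kappa'=O[\kappa+\gamma/(V^2\tau)]$.

Auxiliary rotations about $Y_0$ turn the pair, up to the factor $|\alpha|$, into
\begin{equation}
R_\varphi=\exp\Big[\frac{i\pi}{4}(1+\kappa')Z_k(Z_0\cos\varphi+X_0\sin\varphi)\Big].
\end{equation}
The operators $Z_kZ_0$ and $Z_kX_0$ anticommute and square to one. We can therefore use the BB1 sequence of Wimperis \cite{Wimperis}, as Jones did for Ising gates \cite{Jones}. For $\cos\varphi=-1/8$ it gives
\begin{equation}
R_\varphi^2R_{3\varphi}^4R_\varphi^2R_0=\exp(i\pi Z_kZ_0/4)+O(\kappa'^3).
\end{equation}
The leading term equals $W_k(\pi/2)e^{-i\pi Z_0/4}$. Using this sequence in place of both loops gives a CZ gate of 36 loops. With the jump estimate of Appendix C, it satisfies
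\begin{equation}\label{robust}
\varepsilon=O(\kappa^6)+O\Big(\frac{\gamma}{V^2T}\Big),\qquad
P_s=e^{-\Gamma T}\Big[1+O(\kappa\gamma T)+O\Big(\frac1{V^2T^2}\Big)\Big].
\end{equation}
The decay scaling is unchanged, although its constant is much larger. For comparison, the pulses of Ref.~\cite{Kang} cancel the $\kappa^2$ term for Rabi errors in the effective Hamiltonian.

\section{Optimality and discussions}

\subsection{Lower bounds on the conditional error}

We now consider a general heralded CZ gate. Single out one computational atom, and let $E$ be everything else, including the other qubit and any finite collection of auxiliary atoms and measurement records. The atom is initially uncorrelated with $E$. We allow any master equation
\begin{equation}\label{class}
\dot\rho=-i\big[\Omega(t)\ket r\bra++\Omega^*(t)\ket+\bra r+H'(t),\rho\big]
+\mathcal L_E(t)\rho+\sum_\nu\mathcal D[L_\nu]\rho ,
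\end{equation}
where $\mathcal D[L]\rho=L\rho L^\dagger-\{L^\dagger L,\rho\}/2$ and $\mathcal L_E$ is any Lindblad generator on $E$.

The operators $H'$ and $L_\nu$ may act on both the atom and $E$. We require only that they annihilate the qubit states $\ket\pm$, which thus neither interact nor decay, and that one of the $L_\nu$ is $\sqrt{\gamma_-}\ket-\bra r$. The herald is any quantum operation on $E$, and it may be combined with a leakage check on the atom. The target is CZ in the basis $\ket\pm$, up to single-qubit phases that may depend on the herald outcome.

This class contains the usual blockade and dark-state gates, with or without erasure conversion. It also contains the full model of Ref.~\cite{Kang} and the gate of Sec.~V\,A. Appendix D proves that every gate in it obeys
\begin{equation}\label{lower}
\varepsilon\ge\frac1{2+\Phi/\gamma_-},\qquad\Phi=\int_0^T|\Omega(t)|^2dt .
\end{equation}
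The bound holds to all orders in the decay rates, for any interaction strength and any nonzero success probability. It has three consequences.

First, a gate with bounded pulse area $\int|\Omega|dt$ and $|\Omega|=O(V)$ has $\Phi=O(V)$. No herald can bring its error below order $\gamma_-/V$.

Second, take equal branching into the two qubit states, $\gamma_-=\gamma/2$, and let $|\Omega|\le\Omega_m$. Then $\varepsilon\ge\gamma/(2\gamma+2\Omega_m^2T)$. For $\Omega_m=\sqrt3V$ and $\gamma\le V$, this matches Eq.~(\ref{CZ}) up to a constant factor.

Third, suppose in addition that $P_s\le e^{-\gamma T}$, as it is when acceptance requires a Rydberg excitation of lifetime $1/\gamma$ to survive the whole gate. Then
\begin{equation}
\varepsilon\ge\big[2+2(\Omega_m/\gamma)^2\ln(1/P_s)\big]^{-1},
\end{equation}
which matches the trade-off in Eq.~(\ref{main}).

The coefficient of $\Phi$ in Eq.~(\ref{lower}) is optimal. Appendix E reshapes our loops so that $\varepsilon\le[1+o(1)]\gamma/\Phi$ for one of the atoms. This attains the bound asymptotically when $\gamma_-=\gamma$, and comes within a factor of two for equal branching.

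Equation (\ref{class}) excludes protocols that drive both qubit states to $\ket r$ or rotate the qubit during the gate. For these we obtain a bound at first order in the decay rates. If the gate is unitary, exact and always accepted in the absence of decay, then for equal branching (see Appendix F)
\begin{equation}\label{first}
\varepsilon\ge\frac{\gamma}{8\Phi}+O(\gamma^2),
\end{equation}
where $\Phi$ now includes both drives. Neither bound covers protocols that use such extra control and also reject some decay-free runs.

\subsection{Comparison with earlier protocols}

Table I evaluates the analytic bounds (\ref{CZ}) at the decay rate used in Ref.~\cite{Kang}. For the worst input, the error bound is twice the listed value.

\begin{center}
\begin{tabular}{ccccc}
\multicolumn{5}{c}{Table I. Bounds for the CZ gate with $\gamma=\gamma_p=10^3\,\mathrm{s}^{-1}$.}\\
\multicolumn{5}{c}{The last column is the unheralded limit of Ref.~\cite{Norrell}.}\\
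\hline\hline
\ $V/2\pi$ (MHz)\ &\ $T$ ($\mu$s)\ &\ $P_s$ at least\ &\ $\varepsilon$ at most\ &\ $\pi\gamma/(2V)$\ \\
\hline
0.25&40&0.922&$1.7\times10^{-4}$&$1\times10^{-3}$\\
5&5&0.990&$3.3\times10^{-6}$&$5\times10^{-5}$\\
50&40&0.923&$4.2\times10^{-9}$&$5\times10^{-6}$\\
\hline\hline
\end{tabular}
\end{center}

Reference \cite{Kang} uses $V/2\pi=50$ MHz and $T=85.94\,\mu$s, and reports $P_s=0.913$ with error $1.3\times10^{-3}$ for one input. Its parameters require a Rabi frequency of at least $3.1\times10^6\,\mathrm s^{-1}$. The first row of Table I uses less than $2.8\times10^6\,\mathrm s^{-1}$ and a 200 times weaker interaction, yet improves the duration, the success probability and the error. At the same interaction strength, and with correspondingly stronger lasers, the last row lies three orders of magnitude below the unheralded limit.

There is no conflict with Refs.~\cite{Wesenberg,Doultsinos,Norrell}, which bound the total decay probability. Our gates decay more often than the best unheralded gates, and a rejected run does not preserve the input. The gain is in the error that goes unreported.

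The table describes the decay limit of the model and is not an experimental error budget. We have omitted atomic motion, laser phase noise, scattering from intermediate levels, off-resonant pair states, upward blackbody transitions, and errors in preparing, rotating and reading the auxiliary atom. Compared with Ref.~\cite{Kang}, the protocol also needs the Rydberg doublet, its local splitting and the quench.

\section{Conclusion}

We have given exactly solvable holonomic loops that generate universal gates with one auxiliary atom. The herald misses only decays from a level whose integrated population is $O[1/(V^2T)]$. At fixed success probability, the conditional error is therefore quadratic in $\gamma/V$, for any branching ratios and with Rabi frequencies of order $V$. This scaling is compatible with erasure conversion and with sixth-order suppression of systematic errors. For gates that leave one qubit state undriven, Eq.~(\ref{lower}) shows that the remaining error is set by the integrated laser intensity, and that more auxiliary atoms or stronger interactions cannot remove it.

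\section*{Appendix A: Bounds on the conditional fidelity}

Let $\ket{\tilde\psi}$ be the no-jump state, which evolves under $H-i\gamma N/2$. Then $\tilde\rho\ge\ket{\tilde\psi}\bra{\tilde\psi}$. Define
\begin{equation}
\tilde q=\gamma\int_0^T\bra{\tilde\psi}N\ket{\tilde\psi}dt,\qquad
w=\gamma\,\mathrm{Re}\int_0^T\bra\psi N\ket{\tilde\psi}dt .
\end{equation}
At time $T$ we have $\|\tilde\psi\|^2=1-\tilde q$ and $\mathrm{Re}\langle\psi|\tilde\psi\rangle=1-w/2$. Hence $0\le\|\psi-\tilde\psi\|^2=w-\tilde q$. The Cauchy--Schwarz inequality gives $w\le\sqrt{q\tilde q}$, and therefore $\tilde q\le w\le q$. For $q\le1$ the fidelity is at least $(1-q/2)^2\ge1-q$. For $q>1$ there is nothing to prove. This establishes Eq.~(\ref{lemma}).

For Eq.~(\ref{erasure}), the accepted subspace is the product of the two qubit spaces and the auxiliary doublet. The ideal gate maps it onto itself. Let $\ket{\psi'}$ be any normalized ideal trajectory that starts in this subspace and is orthogonal to $\ket\psi$. Then
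\begin{equation}
|\langle\psi'(T)|\tilde\psi(T)\rangle|
=\frac\gamma2\Big|\int_0^T\bra{\psi'}N\ket{\tilde\psi}dt\Big|
\le\frac12\sqrt{\bar q\tilde q}\le\frac{\bar q}2 .
\end{equation}
The accepted but wrong part of the no-jump state thus has weight at most $\bar q^2/4$. A history with jumps can be accepted only if its first jump ends in a qubit state, and such histories have total weight $\beta\tilde q\le\beta\bar q$. The accepted weight in $\tilde\rho$ is at least $1-\bar q$, which gives Eq.~(\ref{erasure}).

\section*{Appendix B: Estimates for one loop}

In the first and third stages, $V\tau/3\ge2\pi$ gives $|\dot\zeta|/V<0.17$ and $|\ddot\zeta|/V^2<0.11$. Since $\zeta\le1/\sqrt2$, we get $a>2/3$ and $|\Omega|<1.23V$. Each of these stages contributes
\begin{equation}
\int|b|^2dt=\frac{3}{2V^2\tau}\int_0^136u^2(1-u)^2du=\frac{1.8}{V^2\tau}.
\end{equation}

In the second stage, $z=y_0[\mu s+(1-\mu^2)\sin\mu s]/\pi$, so $|z|\le|y|\le|y_0|$. The derivative $(y^2+y'^2)'=2y'z$ has the sign of $s$. Hence $y^2+y'^2$ is largest at the ends, where it equals $y_0^2$. Because $h^2+y_0^2=1/2$, the numerator under the root in Eq.~(\ref{controls}) is at least $1/2$ and the denominator is at most $1/2$. Because $h^2\ge1/4$, their ratio is at most $3$. Thus $V\le\Omega\le\sqrt3V$, and the stage lasts at most $2\pi/(\mu V)=\tau/3$.

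Using $y_0^2\le1/4$, its contribution to $I$ is
\begin{equation}
\int\frac{y'^2}{\Omega}ds\le\frac{y_0^2\mu}{\pi^2V}\int_{-\pi}^{\pi}(1+\cos\varphi)^2d\varphi
=\frac{18y_0^2}{V^2\tau}\le\frac{4.5}{V^2\tau}.
\end{equation}
The three contributions sum to at most $8.1/(V^2\tau)$. Finally, $|y'|,|z'|\le2\mu|y_0|/\pi$ and $|y_0|\le h$ give $|\delta|\le12(1+\sqrt3)/\tau<33/\tau$.

\section*{Appendix C: Loops with systematic errors}

After the factor $e^{-\Gamma t/2}$ is removed, the no-jump amplitudes obey Eq.~(\ref{chain}) with perturbed parameters and real damping terms of order $\gamma$. We first show that $|b|=O[1/(V\tau)]$ still holds.

The terms containing $\Omega$ and $V$ form a matrix with eigenvalues $jR$, where $j=0,\pm1$ and $R=\sqrt{\Omega^2+V^2}$. Its zero mode $(V,0,-\Omega)/R$ has no $b$ component. In this eigenbasis, and with $u=t/\tau$, the amplitudes satisfy
\begin{equation}
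i\frac{d\xi_j}{du}=j\tau R\,\xi_j+\sum_lM_{jl}\xi_l .
\end{equation}
The matrix $M$ collects the rotation of the basis, the splitting and the damping. By Eqs.~(\ref{ramp}) and (\ref{controls}) and $\gamma\tau\le1$, the quantities $M$, $dM/du$ and $d\ln R/du$ are bounded on each stage, uniformly in $V\tau$. Hence $\xi$ and $d\xi_0/du$ are bounded.

For $j=\pm1$, put $w_j=\xi_j+M_{j0}\xi_0/(j\tau R)$. Then
\begin{equation}
i\frac{dw_j}{du}=j\tau R\,w_j+O(\|w\|)+O\Big(\frac1{V\tau}\Big).
\end{equation}
The first term does not change $\|w\|$. The discontinuities of $\Omega/V$ at the stage boundaries, including the start and the end, are $O[1/(V\tau)^2]$. Gr\"onwall's inequality therefore gives $\xi_{\pm1}=O[1/(V\tau)]$. The same order bounds $b$ at all times and $c$ at the end. The argument also applies to the adjoint solution $\ket{\chi(t)}$ that ends in $\ket{p_\sigma,+}$.

Let $\ket{\psi(t)}$ be the ideal loop and $\Delta H$ the difference between the actual no-jump Hamiltonian and the ideal one. Duhamel's formula gives
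\begin{equation}
\alpha-e^{i\pi/4}=-i\int\bra\chi\Delta H\ket\psi\,dt .
\end{equation}
Each term due to an error in $\Omega$ or $V$ contains one $b$ amplitude and contributes $O(\kappa)$. The errors in $\delta$ and in the quench also contribute $O(\kappa)$, since $\tau|\delta|$ and $\gamma\tau$ are bounded. The damping of $\ket r_k$ contains two $b$ amplitudes and contributes $O[\gamma/(V^2\tau)]$. This proves the estimate of $\kappa'$.

The norm changes by $O(\kappa\gamma\tau)+O[\gamma/(V^2\tau)]$ during a loop. With the final values of $b$ and $c$, this gives $|\alpha|^2=1+O(\kappa\gamma\tau)+O[1/(V\tau)^2]$. Histories with a jump from $\ket r_k$ have weight $O(\gamma\int|b|^2dt)=O[\gamma/(V^2\tau)]$ per loop. The quench error can increase that weight by at most $e^{\kappa\gamma T}$. Since the number of loops is fixed, Eq.~(\ref{robust}) follows.

\section*{Appendix D: Derivation of the lower bound}

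The selected atom and its reference start in $(\ket{++}+\ket{--})/\sqrt2$, with the atom written first. We include the reference of the other qubit in $E$. The ideal output is
\begin{equation}
\ket\Psi=\frac{\ket{++}\ket{\chi_+}+\ket{--}\ket{\chi_-}}{\sqrt2},
\end{equation}
where $\ket{\chi_\pm}$ are orthonormal states of the other qubit and its reference. It is enough to treat one accepted outcome, because the bound is preserved by averaging.

Write $\rho^{\alpha,\beta}=\bra\alpha\rho\ket\beta$ for the blocks of $\rho$, which are operators on $E$. When the reference is in $\ket-$, the atom stays in $\ket-$. With $D=\rho^{++,--}-\rho^{--,--}$, Eq.~(\ref{class}) therefore gives
\begin{eqnarray}\label{blocks}
\dot\rho^{--,--}&=&\mathcal L_E\rho^{--,--},\qquad\rho^{-+,--}=0,\nonumber\\
\dot D&=&\mathcal L_ED-i\Omega^*\rho^{r+,--},\qquad D(0)=0,\nonumber\\
\dot\rho^{-+,-+}&\ge&\mathcal L_E\rho^{-+,-+}+\gamma_-\rho^{r+,r+}.
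\end{eqnarray}
The last line omits positive contributions from the other Lindblad operators.

Let $\varrho$ be the unnormalized accepted output. Let $\mathcal A_t$ be the completely positive map that evolves $E$ under $\mathcal L_E$ from $t$ to $T$, applies the herald and discards the auxiliary systems. With $\ket\eta=(\ket{\chi_+}-\ket{\chi_-})/\sqrt2$, define
\begin{equation}
\ket e=\ket{--}\ket{\chi_-},\qquad
\ket f=\ket{-+}\ket\eta,\qquad
\ket d=(\ket{++}-\ket{--})\ket\eta .
\end{equation}
Then $\langle d|d\rangle=2$ and $\langle d|\Psi\rangle=1$. A leakage check does not affect matrix elements between these vectors.

Put $g(t)=\bra\eta\mathcal A_t(\rho^{r+,r+})\ket\eta$. Integrating Eq.~(\ref{blocks}) gives
\begin{equation}
\varrho_{fe}=0,\qquad
\varrho_{ff}\ge\gamma_-\int_0^Tg\,dt,\qquad
\varrho_{de}=-i\int_0^T\Omega^*\bra\eta\mathcal A_t(\rho^{r+,--})\ket{\chi_-}dt .
\end{equation}
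The $2\times2$ block matrix of $\rho(t)$ with indices $r+$ and $--$ is positive, and it stays positive under $\mathcal A_t$. Also $\bra{\chi_-}\mathcal A_t(\rho^{--,--})\ket{\chi_-}=\varrho_{ee}$. The matrix element in the last integral thus has squared modulus at most $g(t)\varrho_{ee}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{key}
|\varrho_{de}|^2\le n\,\varrho_{ee}\varrho_{ff},\qquad n=\Phi/\gamma_- .
\end{equation}
In words, any coherent effect of the laser comes with an accepted bit flip.

To turn this into a fidelity bound, let $\ket v=\varrho\ket e/\sqrt{\varrho_{ee}}$, with $\ket v=0$ if $\varrho_{ee}=0$. The operator $\varrho'=\varrho-\ket v\bra v$ is positive, annihilates $\ket e$, and has $\varrho'_{ff}=\varrho_{ff}$. Since $\ket{++}\ket{\chi_+}$ is orthogonal to $\ket f$,
\begin{equation}\label{part1}
\bra\Psi\varrho'\ket\Psi\le\tfrac12(\mathrm{Tr}\varrho'-\varrho_{ff}).
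\end{equation}
Equation (\ref{key}) says that $|\langle d|v\rangle|^2\le n\varrho_{ff}$. Set $\lambda=1/(n+2)$ and split $\Psi=(\Psi-\lambda d)+\lambda d$. Another use of the Cauchy--Schwarz inequality gives
\begin{eqnarray}\label{part2}
|\langle\Psi|v\rangle|^2
&\le&\big(\|\Psi-\lambda d\|^2+n\lambda^2\big)\big(\|v\|^2+\varrho_{ff}\big)\nonumber\\
&=&(1-\lambda)\big(\|v\|^2+\varrho_{ff}\big).
\end{eqnarray}
Adding Eqs.~(\ref{part1}) and (\ref{part2}) and using $1/2\le1-\lambda$ yields $\bra\Psi\varrho\ket\Psi\le(1-\lambda)\mathrm{Tr}\varrho$. This is Eq.~(\ref{lower}).

\section*{Appendix E: Sharpness of the lower bound}

The two-loop gate has $\varepsilon\le\gamma(I_1+I_2)/2$, and slowing the first loop makes $I_1$ negligible. It remains to find loops with $\Theta=\pi/2$ for which $I\Phi$ approaches $2$.

End the first stage at a small value $\zeta_0$ instead of $1/\sqrt2$, and take $h=y_0=\sqrt{(1-\zeta_0^2)/2}$. In the second stage, let $y=Y(\mu s)$. Here $Y(\varphi)$ is a smooth function that rises from $-y_0$ to $y_0$ on a fixed interval, with its first two derivatives vanishing at the ends. Let the first and third stages each last $1/(\mu V)$. For small $\mu$, Eqs.~(\ref{ramp}), (\ref{chord}) and (\ref{controls}) again give an exact loop.

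As $\mu\to0$, the ratio $\Omega/V$ in the second stage tends uniformly to $\omega(Y)=[(1-h^2-Y^2)/(h^2+Y^2)]^{1/2}>0$. Therefore
\begin{equation}
\frac{VI}{\mu}\to\int\frac{(dY/d\varphi)^2}{\omega}d\varphi+O(\zeta_0^2),\qquad
\frac{\mu\Phi}{V}\to\int\omega\,d\varphi+O(\zeta_0^2),
\end{equation}
where the remainders come from the first and third stages. Choose $dY/d\varphi=\omega(Y)$ outside arbitrarily short end intervals, in which the slope falls smoothly to zero. Both integrals then approach $2y_0$. Letting $\zeta_0\to0$ gives $I\Phi\to2$.

\section*{Appendix F: Driving both qubit states}

Let the drive on the selected atom be $\sum_{j=0,1}\Omega_j(t)\ket r\bra j+\mathrm{H.c.}$, and put $|\Omega|^2=\sum_j|\Omega_j|^2$. We also allow any Hamiltonian within its qubit subspace. All other terms act on $E$ alone or annihilate the qubit states. We expand at fixed pulses, with all decay rates proportional to $\gamma$.

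Let $J(t)$ be the decay-free isometry from the two-qubit input space into the whole system. By assumption, $J(T)$ applies the target gate and leaves the auxiliary systems in a fixed state that the herald accepts. Put $A_{xy}=J^\dagger\ket x\bra yJ$ and use the norm $\|A\|^2=\mathrm{Tr}(A^\dagger A)/4$. Let $B_{xy}$ be the component of $A_{xy}$ orthogonal to all operators that act on the selected qubit alone.

A jump $\sqrt{\gamma/2}\ket j\bra r$ at time $t$, followed by projection on the ideal output space, applies the target gate times $\sqrt{\gamma/2}\,A_{jr}(t)$. The traceless part of $A_{jr}$ produces an accepted state orthogonal to the ideal one. Hence
\begin{equation}\label{jump}
\varepsilon\ge\frac\gamma2\int_0^T\sum_j\|B_{jr}\|^2dt+O(\gamma^2).
\end{equation}

Now define $S^2=\sum_{j,l=0,1}\|B_{jl}\|^2$. Rotations of the selected qubit leave $S$ unchanged, and all other terms except the drive commute with $\ket j\bra l$. The drive contributes $\dot B_{jl}=i(\Omega_jB_{rl}-\Omega_l^*B_{jr})$, so
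\begin{equation}
\dot S\le2|\Omega|\Big(\sum_j\|B_{jr}\|^2\Big)^{1/2}.
\end{equation}
Initially $S=0$. Conjugation by CZ maps $\ket0\bra1$ to $\ket0\bra1\otimes Z$, so $S(T)=1$. Integration and the Cauchy--Schwarz inequality give $1\le4\Phi\int\sum_j\|B_{jr}\|^2dt$. Together with Eq.~(\ref{jump}), this proves Eq.~(\ref{first}).

\end{document}
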